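\documentclass[11pt,leqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Om}{\Omega}
\newcommand{\hchi}{\widehat{\chi}_\Omega}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Shape Optimization Via Sliding Layers]{Existence and Nonexistence in
Nonlocal Shape Optimization Via Sliding Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burchard, Choksi and Topaloglu on sets
of prescribed mass that minimize an energy with quadratic attraction and Riesz
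repulsion. Cutting a minimizer into thin layers and sliding every second layer
bounds a Sobolev norm of its characteristic function. Nonexistence for small
mass, with the sharp threshold in the Newtonian case, then follows from
Plancherel's theorem. Large balls are shown to be optimal by expanding the
energy. No relaxed problem, compactness argument or regularity theory is used.
For the most singular repulsions, where the original large-mass statement is
known to be false, the same bound rules out minimizers of every mass. Both
nonexistence results extend to all positive attraction exponents.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Let $d\geq2$ and $m>0$. The subject of this note is the following problem of
Burchard, Choksi and Topaloglu \cite{BCT}:
\begin{equation}\label{P}\tag{\textbf{P}}
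\begin{gathered}
\text{Minimize}\qquad \E(\Om):=\int_\Om\int_\Om K(x-y)\,dx\,dy\\
\text{among measurable sets $\Om\subset\Rd$ with $|\Om|=m$.}
\end{gathered}
\end{equation}
The kernel has an attractive and a repulsive part,
\begin{equation}\label{e:kernel}
K(x)=\frac{|x|^q}{q}+k(x),\qquad k(x)=-\frac{|x|^p}{p},\qquad -d<p<0<q.
\end{equation}
As in \cite{BCT}, for $d=2$ we also allow the Newtonian exponent $p=2-d=0$,
with $k(x)=-\log|x|$. Sets that differ by a null set are identified. We write
$\chi_\Om$ for the characteristic function of $\Om$, $B_R$ for the ball of
radius $R$ about the origin, and $\omega_d=|B_1|$.

\begin{theorem}\label{thm:main}
Let $K$ be given by \eqref{e:kernel} with $q=2$.
\begin{itemize}
\item[(i)] If $-d<p\leq 2-d$ and $m$ is small enough, then \eqref{P} has no
solution.
\item[(ii)] If $1-d<p<0$ and $m$ is large enough, then the solutions of
\eqref{P} are exactly the balls of volume $m$.
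\item[(iii)] If $p=2-d$, then the solutions of \eqref{P} are exactly the balls
of volume $m$ when $m\geq\omega_d$, and there is no solution when $m<\omega_d$.
\item[(iv)] If $-d<p\leq 1-d$, then \eqref{P} has no solution for any $m>0$.
\end{itemize}
\end{theorem}

Parts (i)--(iii) are \cite[Theorem 1.1]{BCT}, with one necessary correction.
There, (ii) is asserted for all $-d<p<0$. \emph{That assertion is false for
$p\leq1-d$}, as Frank and Lieb pointed out \cite[Remarks 2(4) and 11]{FL21}.
Part (iv), first proved by Luo and Wei \cite{LW}, says what happens instead.
Thus every case of the original statement is either proved or disproved below.

The proof evaluates the energy, viewed as a quadratic form, on the difference
of two characteristic functions. Section~\ref{sec:fourier} recalls the Fourier
representation of this form. Section~\ref{sec:slide} contains the main
observation: the form is nonpositive on the difference between a minimizer and
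any of its translates. In Section~\ref{sec:quad} this yields all the
nonexistence statements, while the difference between a set and a ball yields
existence and uniqueness. Section~\ref{sec:otherq}, which is not needed for
Theorem~\ref{thm:main}, treats general $q>0$. We begin by comparing the argument
with earlier ones.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Results and Methods}\label{sec:related}

The harder half of Theorem~\ref{thm:main} is nonexistence, since every
measurable set must be excluded. In \cite{BCT} the problem is first relaxed to
densities $0\leq\rho\leq1$. The authors show that a relaxed minimizer satisfies
Euler--Lagrange inequalities, has compact support, can be approximated by sets,
and is unique up to translation. For small mass they identify it with a multiple
of the minimizer among probability measures. The latter exists by \cite{CCP},
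and is bounded by a theorem of Carrillo, Delgadino and Mellet \cite{CDM} that
rests on the regularity theory of obstacle problems. (For $q=2$ one could
instead quote its explicit form \cite{CV}, but the relaxation would remain.)

Later proofs also pass through the relaxed problem. Frank and Lieb \cite{FL18}
treat $d=3$, $p=-1$ and all $q>0$, using that the Laplacian of a
$W^{2,1}_{\mathrm{loc}}$ function vanishes almost everywhere on a level set. In
\cite{FL21} they extend (ii) to all $q>0$ by quantitative rearrangement
inequalities. For $q=2$ and $p<2-d$, Luo and Wei \cite{LW} apply the method of
moving planes for the fractional Laplacian to the potential of the relaxed
minimizer. They conclude that a minimizing set must be a ball, and obtain the
exact critical mass as well as (iv).

Here all of these nonexistence arguments are replaced by one explicit family of
competing sets. The idea has several relatives. Cutting along a single
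hyperplane and separating the two pieces is a standard way to prove
nonexistence in the liquid drop model; see \cite{FKN}. Gaining derivatives by
comparison with translates is Nirenberg's method of difference quotients. The
resulting bound \eqref{e:key} says formally that
$\int_\Om\Delta(K*\chi_\Om)\geq0$, and so is an integrated analogue of the
second-order condition of Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR}.
Part (iv) also uses the classical fact that $\chi_\Om\notin H^{1/2}$
(cf.\ \cite{Br}), which we reprove.

No new idea is claimed for the existence half. It is the convexity argument of
\cite{BCT}, written as a direct comparison as in \cite{LW}, together with a
rough gradient bound of the kind used in \cite{FL21}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Energy as a Quadratic Form}\label{sec:fourier}

Let $X$ be the space of bounded measurable $f:\Rd\to\R$ with
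$\int(1+|x|)^q|f|\,dx<\infty$. Since $K(x)\geq c(1+|x|)^q$ for some $c>0$,
every set of finite energy has $\chi_\Om\in X$. Balls have finite energy, so
only such sets matter in \eqref{P}. Both $K$ and $k$ are locally integrable and
$O(|x|^q)$ at infinity. Hence, for $f\in X$, the integrals
\[
\E(f):=\iint K(x-y)f(x)f(y)\,dx\,dy,\qquad
\D(f):=\iint k(x-y)f(x)f(y)\,dx\,dy
\]
converge absolutely, as do their bilinear versions. We use the Fourier
transform $\widehat f(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)\,dx$. The
following formula is classical (cf.\ \cite[Sections 5.9 and 5.10]{LL}). We
include the usual proof, in a form that covers the logarithm.

\begin{lemma}\label{lem:fourier}
There is a constant $c_p>0$, with $c_{2-d}=d\omega_d$, such that
\[
\D(f)=c_p\int|\xi|^{-d-p}\,|\widehat f(\xi)|^2\,d\xi
\qquad\text{for all $f\in X$ with $\textstyle\int f=0$.}
\]
\end{lemma}

\begin{proof}
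For $z\neq0$,
\[
k(z)-k(e_1)=\frac1{2\Gamma(1-p/2)}\int_0^\infty
\bigl(e^{-t|z|^2}-e^{-t}\bigr)\,t^{-1-p/2}\,dt,
\]
because both sides vanish for $|z|=1$ and have radial derivative $-|z|^{p-1}$.
Set $z=x-y$ and integrate against $f(x)f(y)$. Fubini's theorem applies because
the integrand above has one sign for each $z$, and the terms independent of $z$
drop out because $\int f=0$. Now insert
\[
\iint e^{-t|x-y|^2}f(x)f(y)\,dx\,dy
=\Bigl(\frac\pi t\Bigr)^{d/2}\int e^{-|\xi|^2/(4t)}|\widehat f(\xi)|^2\,d\xi
\]
and integrate in $t$. This gives the formula with
$c_p=2^{d+p-1}\pi^{d/2}\,\Gamma(\frac{d+p}2)/\Gamma(1-\frac p2)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Sliding Inequality}\label{sec:slide}

Recall the Riemann--Lebesgue lemma: if $w$ is bounded, measurable and periodic
in each coordinate of $\R^N$, with mean $\overline w$, then
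$\int g(z)w(nz)\,dz\to\overline w\int g$ as $n\to\infty$ for every
$g\in L^1(\R^N)$. (This is clear when $g$ is the characteristic function of a
box, and follows in general by density.)

\begin{lemma}\label{lem:slide}
If $\Om$ solves \eqref{P}, then $f_h:=\chi_{\Om+h}-\chi_\Om$ satisfies
$\E(f_h)\leq0$ for every $h\in\Rd$.
\end{lemma}

\begin{proof}
Since $d\geq2$, we may choose coordinates in which $h_1=0$. The union of layers
$S_n=\{x:\sin(nx_1)>0\}$ is then invariant under translation by $h$. Therefore
\[
\Om_n:=\bigl((\Om\cap S_n)+h\bigr)\cup(\Om\setminus S_n)
\]
is a disjoint union, and $|\Om_n|=m$. Each of the two pieces keeps its own
energy, and only their interaction changes. By minimality,
\[
0\leq\E(\Om_n)-\E(\Om)=2\int_\Om\int_\Om\bigl[K(x+h-y)-K(x-y)\bigr]\,
\chi_{S_n}(x)\bigl(1-\chi_{S_n}(y)\bigr)\,dx\,dy.
\]
The bracket is integrable over $\Om\times\Om$, and expanding $\E(f_h)$ shows
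that its integral is $-\frac12\E(f_h)$. The remaining factor has the form
$w(nx,ny)$, where $w$ is periodic with mean $\frac14$. Letting $n\to\infty$
gives $0\leq-\frac14\E(f_h)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Case of Quadratic Attraction}\label{sec:quad}

Let $q=2$. Expanding $|x-y|^2$ and using Lemma~\ref{lem:fourier}, we find
\begin{equation}\label{e:form}
\E(f)=c_p\int|\xi|^{-d-p}|\widehat f|^2\,d\xi-\Bigl|\int xf\,dx\Bigr|^2
\qquad\text{for $f\in X$ with $\textstyle\int f=0$.}
\end{equation}

\subsection{Nonexistence for small mass or strong repulsion}\label{sec:non}

Suppose that $\Om$ solves \eqref{P}. We have $\int f_h=0$, $\int xf_h\,dx=mh$
and $\widehat f_h=(e^{-ih\cdot\xi}-1)\hchi$. By \eqref{e:form},
Lemma~\ref{lem:slide} therefore reads
\[
c_p\int|e^{-ih\cdot\xi}-1|^2\,|\xi|^{-d-p}\,|\hchi|^2\,d\xi\leq m^2|h|^2.
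\]
Take $h=te_j$, divide by $t^2$, and let $t\to0$ using Fatou's lemma. Summing
over $j=1,\dots,d$ gives
\begin{equation}\label{e:key}
c_p\int|\xi|^{2-d-p}\,|\hchi|^2\,d\xi\leq d\,m^2 .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(i)}]
Here $2-d-p\geq0$. Use $|\hchi|\leq m$ for $|\xi|<1$, and \eqref{e:key} for
$|\xi|\geq1$. By Plancherel's theorem,
\begin{equation}\label{e:split}
m=\int|\hchi|^2\,d\xi
\leq\omega_dm^2+\int|\xi|^{2-d-p}|\hchi|^2\,d\xi
\leq\Bigl(\omega_d+\frac d{c_p}\Bigr)m^2.
\end{equation}
So there is no solution when $m<(\omega_d+d/c_p)^{-1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(iv)}]
Here $2-d-p\geq1$, so \eqref{e:key} and $\hchi\in L^2$ imply
$\int|\xi||\hchi|^2\,d\xi<\infty$. By the triangle inequality, and since
$|f_{h/n}|$ takes only the values $0$ and $1$,
\[
\|f_h\|_{L^1}\leq n\|f_{h/n}\|_{L^1}=n\|f_{h/n}\|_{L^2}^2
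=\int n\,|e^{-ih\cdot\xi/n}-1|^2\,|\hchi|^2\,d\xi .
\]
The last integrand is at most $2|h||\xi||\hchi|^2$ and tends to zero pointwise
as $n\to\infty$. Hence $f_h=0$ for every $h$. Thus $\Om$ is invariant under all
translations, which contradicts $0<m<\infty$.
\end{proof}

\subsection{Existence for large mass}\label{sec:ex}

We need one estimate for the repulsive force exerted by a ball.

\begin{lemma}\label{lem:force}
Let $p>1-d$. Then $v:=k*\chi_{B_R}$ is of class $C^1$, and
\[
|\nabla v(x)|\leq\gamma\,R^{d+p-2}\,|x|\qquad\text{for all $x\in\Rd$,}
\]
where $\gamma<\infty$ depends only on $d$ and $p$. For $p=2-d$ one can take
$\gamma=\omega_d$.
\end{lemma}

\begin{proof}
Since $|\nabla k(z)|=|z|^{p-1}$ is locally integrable, $v$ is $C^1$ and
$\nabla v(x)=\int_{B_R+x}\nabla k$. By scaling we may take $R=1$. Then
$|\nabla v|\leq\int_{B_1}|z|^{p-1}dz+\omega_d$, which suffices for
$|x|\geq\frac12$. Let $|x|<\frac12$. The odd function $\nabla k$ integrates to
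zero over $B_{1-|x|}$. The rest of $B_1+x$ lies in the shell
$1-|x|\leq|z|\leq1+|x|$, which has volume $O(|x|)$ and on which
$|\nabla k|\leq2^{1-p}$. This proves the bound.

For $p=2-d$, the radial function $v$ satisfies $-\Delta v=d\omega_d\chi_{B_1}$,
and Gauss's law gives $|\nabla v(x)|=\omega_d\min\{|x|,|x|^{1-d}\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(ii)}]
Let $p>1-d$ (the logarithmic case included), write $m=\omega_dR^d$, and assume
that
\begin{equation}\label{e:large}
R^{2-p}\geq\gamma/\omega_d .
\end{equation}
The potential $u:=K*\chi_{B_R}=\frac m2|x|^2+\text{const}+v$ is radial. By
Lemma~\ref{lem:force} and \eqref{e:large}, its radial derivative is at least
$(m-\gamma R^{d+p-2})|x|\geq0$. If $\lambda$ denotes its value on
$\partial B_R$, then $u\leq\lambda$ in $B_R$ and $u\geq\lambda$ outside.

Let $\Om$ have volume $m$ and finite energy, and translate it so that
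$\int_\Om x\,dx=0$. Then $f:=\chi_\Om-\chi_{B_R}$ satisfies $\int f=0$ and
$\int xf\,dx=0$, so \eqref{e:form} gives
\[
\E(\Om)-\E(B_R)=2\int uf\,dx+\E(f)
=2\int(u-\lambda)f\,dx+c_p\int|\xi|^{-d-p}|\widehat f|^2\,d\xi .
\]
The first term on the right is nonnegative, because $f\leq0$ in $B_R$ and
$f\geq0$ outside. The second is positive unless $f=0$. Hence
$\E(\Om)>\E(B_R)$ unless $\Om=B_R$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(iii)}]
For $p=2-d$ we have $\gamma=\omega_d$, so \eqref{e:large} says that
$m\geq\omega_d$. For these masses the preceding proof shows that the solutions
are exactly the balls. Conversely, if a solution exists, then \eqref{e:key} and
Plancherel's theorem give $d\omega_d\,m\leq d\,m^2$, that is, $m\geq\omega_d$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}[The critical mass for $1-d<p<2-d$]
The bound \eqref{e:key} is sharp in this range as well, and recovers the single
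threshold found in \cite[Theorem 1.2]{LW}. Put $\sigma=2-d-p\in(0,1)$ and
$P(\Om)=\int_\Om\int_{\Om^c}|x-y|^{-d-\sigma}dx\,dy$. For this remark only, we
quote two facts: the left side of \eqref{e:key} equals $\sigma P(\Om)$ (by
\cite[Lemma 3.1]{FLS} and the value of $c_p$), and balls minimize $P$ at fixed
volume \cite{FS}. So a solution can exist only if
\begin{equation}\label{e:sharp}
\sigma P(B_R)\leq d\,m^2,\qquad\text{where } m=|B_R|.
\end{equation}
Conversely, $\Delta k=\sigma|x|^{-d-\sigma}$ away from the origin. Hence
$\Delta v>0$ for $|x|>R$, while for $|x|<R$ the divergence theorem gives
$-\Delta v(x)=\sigma\int_{B_R^c}|x-y|^{-d-\sigma}dy$, a positive subharmonic
function. The mean of $-\Delta v$ over $B_r$, which equals $-d\,v'(r)/r$, is
therefore largest at $r=R$, where it is $\sigma P(B_R)/m$. Thus \eqref{e:sharp}
implies $u'(r)=mr+v'(r)\geq0$, and the proof of (ii) applies. In conclusion,
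\eqref{P} is solvable exactly when \eqref{e:sharp} holds, and then only by
balls. Since $P(B_R)=R^{d-\sigma}P(B_1)$, this condition is a lower bound on
$m$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Regime of General Attraction}\label{sec:otherq}

In \cite[Section 6]{BCT}, the extension of (i) to $q\neq2$ is left open because
relaxed minimizers might not be unique. Lemma~\ref{lem:slide} does not involve
uniqueness, and it gives this extension. It also confirms, for $d\geq2$ and
every $q>0$, the suggestion in \cite[Remark 2(3)]{FL21} that characteristic
functions never minimize when $p\leq1-d$. The case $d=3$, $p=-1$ of the next
statement is in \cite{FL18}.

\begin{proposition}
Parts (i) and (iv) of Theorem~\ref{thm:main} hold for every $q>0$.
\end{proposition}

\begin{proof}
Let $\Om$ solve \eqref{P}, write $m=\omega_dR^d$, and set
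\[
M:=\sup_{|b|\leq1}\int_\Om\int_\Om|x-y+b|^{q-2}\,dx\,dy .
\]
Below, $C$ depends only on $d$, $p$ and $q$. If $q\leq2$, then $|z|^{q-2}$ is
radially nonincreasing, so $M\leq m\int_{B_R}|z|^{q-2}dz$. If $q>2$, then
$|z+b|^{q-2}\leq CK(z)$, so
$M\leq C\E(\Om)\leq C\E(B_R)\leq Cm\int_{B_{2R}}K$. Since $|z|^{q-2}$ and $K$
are locally integrable, in both cases $M$ is finite, and $M=o(m)$ as $m\to0$.

The Hessian of $a(z)=|z|^q/q$ has norm at most $(q+1)|z|^{q-2}$. By Taylor's
formula, for $z$ outside the null set $\R h$,
\[
a(z+h)+a(z-h)-2a(z)\leq(q+1)|h|^2\int_{-1}^1(1-|\tau|)\,|z+\tau h|^{q-2}\,d\tau .
\]
With $z=x-y$, the integral of the left side over $\Om\times\Om$ is
$\D(f_h)-\E(f_h)$. Lemma~\ref{lem:slide} thus gives $\D(f_h)\leq(q+1)M|h|^2$
for $|h|\leq1$. Using Lemma~\ref{lem:fourier} and Fatou's lemma as before, we
obtain
\[
c_p\int|\xi|^{2-d-p}\,|\hchi|^2\,d\xi\leq d(q+1)M
\]
in place of \eqref{e:key}. The proof of (iv) used only that this integral is
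finite. For (i), the first inequality in \eqref{e:split} now gives
$m\leq\omega_dm^2+o(m)$, which fails for small $m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
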